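\documentclass[12pt]{article}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage[alphabetic, initials]{amsrefs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{remark*}{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\Cb}{\mathbb{C}}
\newcommand{\Eb}{\mathbb{E}}
\newcommand{\Nb}{\mathbb{N}}
\newcommand{\Rb}{\mathbb{R}}
\newcommand{\Zb}{\mathbb{Z}}
\DeclareMathOperator{\arsinh}{arsinh}

\begin{document}
\title{A short proof of the sharpness of a discrete three circles theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Lippner and Mangoubi showed that the error term in their $L^2$-three
circles theorem is sharp on~$\Zb^2$. We give a short proof, by applying
Parseval's identity to a family of harmonic exponentials. The proof works
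on~$\Zb^d$ for every $d\geq 2$, confirming their conjecture, and it removes
the loss of~$n^{\eps}$ in the exponent.
\end{abstract}

\section{Introduction}
Let $u:\Zb^d\to\Cb$ be harmonic, and let $Q_u(n):=\Eb|u(S_n)|^2$ be its
mean square after $n$ steps of the simple random walk from the origin.
Lippner and Mangoubi found that $Q_u$ obeys Hadamard's three circles
inequality up to a constant factor and a small error.

\begin{theorem}[\cite{lip-man-2015}; see \cite{lip-man-sharp}*{Corollary 1.2}]
For every harmonic $u:\Zb^d\to\Cb$ and every $n\in\Nb$,
$$Q_u(2n)\leq 2\sqrt{Q_u(n)Q_u(4n)}+2^{-\sqrt{n}}Q_u(4n)\ .$$
\end{theorem}

They went on to prove that in the plane $\sqrt n$ cannot be replaced by a
higher power of $n$, however large a constant is allowed in the main term.

\begin{theorem}[\cite{lip-man-sharp}*{Theorem 1.3}]
\label{thm:LM}
Given $\eps>0$, $A>0$ and $n_0\in\Nb$, one can find $n>n_0$ and a harmonic
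$u:\Zb^2\to\Cb$ with
$$Q_u(2n)>A\sqrt{Q_u(n)Q_u(4n)}+2^{-n^{1/2+\eps}}Q_u(4n)\ .$$
\end{theorem}

The purpose of this note is to give a short and self-contained proof of
Theorem~\ref{thm:LM}. The argument yields the following stronger statement.

\begin{theorem}
\label{thm:main}
Let $d\geq 2$ and $A\geq 1$. For every integer $n\geq 34^2\log(2A)$ there
is a harmonic polynomial $u:\Zb^d\to\Rb$ with
\begin{equation}
\label{ineq:main}
Q_u(2n)>A\sqrt{Q_u(n)Q_u(4n)}+e^{-8\sqrt{n\log(2A)}}\,Q_u(4n)\ .
\end{equation}
\end{theorem}

Theorem~\ref{thm:LM} follows at once: we may assume $A\geq1$, and then
$e^{-8\sqrt{n\log(2A)}}\geq 2^{-n^{1/2+\eps}}$ for all large $n$.

The analogue of Theorem~\ref{thm:LM} for real-valued functions in each
fixed dimension $d\geq2$ is \cite{lip-man-2015}*{Conjecture 1.14}, and it
follows from Theorem~\ref{thm:main} in the same way. Apart from the planar
case, it was known when $d$ is large in terms of $\eps$, $A$ and $n_0$
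\cite{lip-man-2015}*{Theorem 1.13}. We are not aware of an earlier proof of
the full conjecture, or of a proof of Theorem~\ref{thm:LM} other than the
original one. Related three circles theorems, with norms over cubes or
balls in place of $Q_u$, appear in \cite{guadie-malinnikova}
and~\cite{frrs}.

\subsection{Ideas and outline of the argument}
The proof in~\cite{lip-man-sharp} treats the discrete analogues of $z^k/k!$
one degree at a time. It compares the growth function of each with
$\binom{n+k/4}{k}$, by means of a recursion for the Newton coefficients,
their asymptotics, global upper bounds and remainder estimates. We avoid
all of this by never estimating an individual polynomial.

\begin{enumerate}
\item We take a family of harmonic exponentials $E_t=\sum_k P_kt^k$,
holomorphic in~$t$. Its Taylor coefficients $P_k$ are harmonic polynomials.

\item The growth function of an exponential is a geometric sequence. By
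Parseval's identity, this gives the generating function
$G_n(r)=\sum_k Q_{P_k}(n)r^k$ almost exactly:
$\log G_n(r)=n\,(2r-r^2+O(r^3))$.

\item A three circles inequality valid for all the $P_k$ can be summed over
$k$ to a bound on $G_{2n}(2r)$ with main term
$A\sqrt{G_n(4r)G_{4n}(r)}$. In the exponents, the terms linear in $r$ agree
and the quadratic ones do not. Once $nr^2$ reaches $\log(2A)$, the main
term is too small, and the error term has to make up the difference.
\end{enumerate}

Harmonic exponentials on the square lattice go back to
Ferrand~\cite{ferrand} and Duffin~\cite{duffin}, and their use as
generating functions of discrete polynomials is well known; see
Mercat~\cite{mercat}. That three circles inequalities can be added, by the
Cauchy--Schwarz inequality, is \cite{lip-man-2015}*{Lemma 3.2}. There it
serves to prove such an inequality, while here it serves to refute one.
Our contribution is to sum with geometric weights, over a family for which
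the sum is easy to evaluate. The argument does not identify a degree $k$
that works, which Theorem~\ref{thm:LM} does not require.

\paragraph{A guide to the reader.}
Section~\ref{sec:notations} fixes the notation. The three steps above are
carried out in Sections~\ref{sec:exponentials}, \ref{sec:comparison}
and~\ref{sec:proof}. The proof relies on none of the cited works.

\section{Notation and definitions}
\label{sec:notations}
Fix $d\geq2$, and let $e_1,\ldots,e_d$ be the standard basis of $\Zb^d$.
Logarithms are natural.

\begin{definition}
We say that $u:\Zb^d\to\Cb$ is \emph{harmonic} if for all $x\in\Zb^d$
$$u(x)=\frac1{2d}\sum_{j=1}^d\bigl(u(x+e_j)+u(x-e_j)\bigr)\ .$$
\end{definition}

The position $S_n$ of the walk is a sum of $n$ independent steps, each
uniform on $\{\pm e_1,\ldots,\pm e_d\}$. Thus $Q_u(n)=\Eb|u(S_n)|^2$ is a
finite sum. If $u$ is harmonic, then so are $\Re u$ and $\Im u$, and
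$Q_u=Q_{\Re u}+Q_{\Im u}$.

\section{A family of harmonic exponentials}
\label{sec:exponentials}
For $t\in\Cb$ with $|t|<1$ and $1\leq j\leq d$, put
$$w_j:=e^{\pi ij/d}\,t\ ,\qquad z_j:=2\arsinh\bigl(w_j/\sqrt2\bigr)\ ,$$
where $\arsinh$ is the principal branch. Each $z_j$ is a holomorphic
function of $t$ in the unit disc, vanishing at $t=0$. Since
$\cosh z=1+2\sinh^2(z/2)$, and since the $d$th roots of unity sum to zero,
\begin{equation}
\label{eqn:basic}
\cosh z_j=1+w_j^2\ ,\qquad \sum_{j=1}^d w_j^2=0\ .
\end{equation}

\begin{definition}
For $x\in\Zb^d$ and $|t|<1$, define $E_t(x)$ and its Taylor coefficients
$P_k(x)$ by
$$E_t(x):=e^{x_1z_1+\cdots+x_dz_d}=\sum_{k=0}^\infty P_k(x)\,t^k\ .$$
\end{definition}

\begin{lemma}
\label{lem:harmonic}
Every $P_k$ is a harmonic polynomial.
\end{lemma}
\begin{proof}
The average of $E_t$ over the neighbors of $x$ is
$E_t(x)\cdot\frac1d\sum_j\cosh z_j$, which equals $E_t(x)$
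by~\eqref{eqn:basic}. Comparing coefficients of $t^k$ shows that $P_k$ is
harmonic. As the $z_j$ vanish at $t=0$, only the terms
$(\sum_jx_jz_j)^m/m!$ with $m\leq k$ contribute to $P_k$, so it is a
polynomial in $x$.
\end{proof}

\begin{remark*}
The $P_k$ are discrete versions of the harmonic polynomials
$\frac1{k!}(\sqrt2\sum_je^{\pi ij/d}x_j)^k$ on $\Rb^d$, of the kind
constructed in~\cite{jls} and \cite{lip-man-2015}*{Theorem 5.1}. For $d=2$
they are close relatives of the polynomials used in~\cite{lip-man-sharp}.
\end{remark*}

\section{Comparison with a model generating function}
\label{sec:comparison}
\begin{definition}
For $n\geq1$ and $0<r<1$ let
$$G_n(r):=\sum_{k=0}^\infty Q_{P_k}(n)\,r^k\ .$$
\end{definition}

The only estimate we need comes from comparing $G_n(r)$ with $(1+r)^{2n}$.

\begin{proposition}
\label{prop:G}
For all $n\geq1$ and $0<r<1$,
$$e^{n(2r-r^2)}\leq G_n(r)\leq e^{n(2r-r^2+r^3)}\ .$$
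\end{proposition}
\begin{proof}
The steps of the walk are independent, so
$$\Eb|E_t(S_n)|^2=K(t)^n\ ,\qquad\mbox{where}\quad
K(t):=\frac1d\sum_{j=1}^d\cosh(z_j+\bar z_j)\ .$$
Apply Parseval's identity to $t\mapsto E_t(S_n)$ on the circle $|t|^2=r$,
and take expectations. This gives
\begin{equation}
\label{eqn:parseval}
G_n(r)=\frac1{2\pi}\int_0^{2\pi}K\bigl(\sqrt r\,e^{i\theta}\bigr)^n\,d\theta\ .
\end{equation}

We now estimate $K(t)$ for $|t|^2=r$. By the addition formula for $\cosh$
and~\eqref{eqn:basic},
$$\cosh(z_j+\bar z_j)=|\cosh z_j|^2+|\cosh^2z_j-1|
=|1+w_j^2|^2+r\,|2+w_j^2|\ .$$
The numbers $w_j^2$ have modulus $r$ and sum zero, so
$\frac1d\sum_j|c+w_j^2|^2=c^2+r^2$ for every real $c$. Taking $c=1$ we get
$$K(t)=1+r^2+r\cdot\frac1d\sum_{j=1}^d|2+w_j^2|\ .$$
The triangle inequality, and the Cauchy--Schwarz inequality together with
the case $c=2$, give
$$2\leq\frac1d\sum_{j=1}^d|2+w_j^2|\leq\sqrt{4+r^2}\leq2+\frac{r^2}4\ .$$
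Therefore
$$(1+r)^2\leq K(t)\leq(1+r)^2+\frac{r^3}4\leq(1+r)^2e^{r^3/4}\ .$$
Since $r-r^2/2\leq\log(1+r)\leq r-r^2/2+r^3/3$, it follows that
$$2r-r^2\leq\log K(t)\leq2r-r^2+r^3\ .$$
Substituting in~\eqref{eqn:parseval} completes the proof.
\end{proof}

\section{Sharpness of the error: Proof of Theorem~\ref{thm:main}}
\label{sec:proof}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $r:=\sqrt{\log(2A)/n}$, so that $0<r\leq1/34$. We claim that one of the
functions $\Re P_k$, $\Im P_k$, $k\geq0$, satisfies~\eqref{ineq:main}. By
Lemma~\ref{lem:harmonic} this suffices. If the claim is false, then for
every $k$ and for both $u=\Re P_k$ and $u=\Im P_k$,
$$Q_u(2n)\leq A\sqrt{Q_u(n)Q_u(4n)}+e^{-8nr}Q_u(4n)\ .$$
Multiply by $(2r)^k=\sqrt{(4r)^k\,r^k}$, and sum over $k$ and over the two
choices of~$u$. The Cauchy--Schwarz inequality gives
\begin{equation}
\label{ineq:summed}
G_{2n}(2r)\leq A\sqrt{G_n(4r)\,G_{4n}(r)}+e^{-8nr}G_{4n}(2r)\ .
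\end{equation}
By Proposition~\ref{prop:G} and $34r\leq1$,
\begin{align*}
G_{2n}(2r)&\geq e^{n(8r-8r^2)}\ ,\\
\sqrt{G_n(4r)\,G_{4n}(r)}&\leq e^{n(8r-10r^2+34r^3)}\leq e^{n(8r-9r^2)}\ ,\\
e^{-8nr}G_{4n}(2r)&\leq e^{n(8r-16r^2+32r^3)}\leq e^{n(8r-15r^2)}\ .
\end{align*}
Insert these bounds in~\eqref{ineq:summed} and divide by $e^{n(8r-8r^2)}$.
As $e^{nr^2}=2A\geq2$, we arrive at
$$1\leq Ae^{-nr^2}+e^{-7nr^2}=\frac12+\frac1{(2A)^7}<1\ ,$$
a contradiction.
\end{proof}

\end{document}
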